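\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Multiple Access Channel with Partial Cribbing Encoders: A Short Proof via Random Tree Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the capacity theorem of Permuter and Asnani for the multiple access channel (MAC) with partial cribbing, where each encoder observes a deterministic function of the other's channel input. The proof needs no block Markov coding, rate splitting, binning, backward decoding or typical sets. The encoders read their inputs, one symbol at a time, from a random tree indexed by the cribbed signals, and the receiver makes one maximum likelihood decision. A wrong message pair follows the transmitted path for a while and is independent of it afterwards. These two phases give the four inequalities of the capacity region directly, for both strictly causal and causal cribbing. In the causal case, one entropy term in the original statement lacks a conditioning. We prove the corrected form, which is known, and show by an example that the correction is necessary.
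\end{abstract}

\section{Introduction}

The study of cribbing goes back to Willems \cite{Wil82} and to Willems and van der Meulen \cite{WvdM85}, who found the capacity region of a MAC whose encoders overhear each other's inputs perfectly. Permuter and Asnani \cite{PA11,AP13} generalized the model to {\it partial cribbing}, where only a deterministic function of each input is overheard. Their main theorem gives the capacity region in two cases:
\begin{itemize}
\item[] Case A: Each encoder sees the other's cribbed signal with a unit delay.
\item[] Case B: Encoder 1 sees it with a unit delay, and Encoder 2 sees it without delay.
\end{itemize}

The difficult direction is achievability. The proof in \cite{PA11} extends the partial decode-and-forward scheme for the semi-deterministic relay channel \cite{EA82}. Time is divided into blocks and each message is split in two. Each encoder decodes one part of the other's message, the receiver decodes backwards, and the auxiliary rates are removed by Fourier--Motzkin elimination. Kopetz, Permuter and Shamai \cite{KPS14} use the same tools when conferencing is added. The closest work to ours is the cooperative-bin-forward scheme of Kolte, \"Ozg\"ur and Permuter \cite{KOP15}, developed further in \cite{GPSO17}, which gives a second proof of the theorem and extends it to channels with states. They observed that the encoders need not decode anything, because the cooperation codeword can be selected by a random function of the cribbed sequence. Their scheme retains blocks, rate splitting and backward decoding, and adds a binning step.

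We apply their observation to every symbol, with the whole cribbed history in place of a bin index. Both encoders know this history, so it can serve as an address in a tree of independent one-letter codebooks. While a wrong message pair stays on the transmitted path, it must reproduce the cribbed symbols as well as explain the channel output. This gives the three inequalities that contain entropies. Once it leaves the path it never returns, and its inputs are independent of the output. This gives the inequality with $I(X_1,X_2;Y)$. The error analysis therefore consists of two one-letter expectations. There is one error event, there are no auxiliary rates, and the two cases differ in one sentence of the code construction.

Several ingredients are borrowed. Random maps at the nodes of a network, with competing messages classified by who can distinguish them, are used by Avestimehr, Diggavi and Tse \cite{ADT11}. A single long message decoded in one step also appears in noisy network coding \cite{LKEC11}. Those schemes use independent inputs, whereas here the inputs are correlated through the tree. Sorting competitors by the time at which they leave the correct path is classical for tree and convolutional codes \cite{For74}. We also use Shannon's strategies \cite{Sha58} and Gallager's form of the union bound \cite{Gal65}. Our converse is that of \cite{PA11}, with the same auxiliary random variable, condensed by treating its inequalities together. Beyond elementary information inequalities, the only result we quote is the support lemma.

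Section \ref{s_def} defines the problem and states the theorem. Sections \ref{s_conv} and \ref{s_ach} prove the converse and the achievability. Section \ref{s_ex} shows that the statement of Case B in \cite{PA11} needs a correction, and Section \ref{s_conc} concludes.

\section{Problem Definition and Main Result}\label{s_def}

All alphabets are finite and logarithms are to base 2. The channel $W(y|x_1,x_2)$ is memoryless and has no feedback. The messages $M_1,M_2$ are independent, and $M_l$ is uniform on $\{1,\dots,\lceil 2^{nR_l}\rceil\}$. The cribbed signals are $Z_{l,i}=g_l(X_{l,i})$, $l=1,2$. Boldface denotes pairs, so that $\X_i=(X_{1,i},X_{2,i})$ and $\Z_i=(Z_{1,i},Z_{2,i})$.

\begin{definition}\label{d_code}
A $(2^{nR_1},2^{nR_2},n)$ {\it code} consists of encoding functions
\begin{equation}
X_{1,i}=f_{1,i}(M_1,Z_2^{i-1}),\qquad
X_{2,i}=\begin{cases}f_{2,i}(M_2,Z_1^{i-1})&\text{in Case A,}\\ f_{2,i}(M_2,Z_1^{i})&\text{in Case B,}\end{cases}
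\end{equation}
for $1\le i\le n$, and a decoder that maps $Y^n$ to an estimate of $(M_1,M_2)$.
\end{definition}

Let $P_e^{(n)}$ be the probability that the estimate is wrong. A rate pair is {\it achievable} if $P_e^{(n)}\to0$ for some sequence of codes, and the {\it capacity region} is the closure of the set of achievable pairs. Each encoder knows its own past inputs, so at time $i$ both know the {\it history} $\Z^{i-1}$.

Call a distribution of $(U,X_1,X_2,Y)$ {\it admissible} if $U$ is finite-valued and the distribution has the form
\begin{equation}\label{e_adm}
P(u)P(x_1|u)P(x_2|u,z_1)W(y|x_1,x_2),\qquad z_l=g_l(x_l),
\end{equation}
where in Case A the factor $P(x_2|u,z_1)$ must not depend on $z_1$. Let $\mathcal R_A$ and $\mathcal R_B$ be the sets of nonnegative pairs that satisfy
\begin{equation}\label{e_region}
\begin{aligned}
R_1&\le H(Z_1|U)+I(X_1;Y|X_2,Z_1,U),\\
R_2&\le H(Z_2|Z_1,U)+I(X_2;Y|X_1,Z_2,U),\\
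R_1+R_2&\le H(Z_1,Z_2|U)+I(X_1,X_2;Y|Z_1,Z_2,U),\\
R_1+R_2&\le I(X_1,X_2;Y)
\end{aligned}
\end{equation}
for some distribution that is admissible in Case A and in Case B, respectively.

\begin{theorem}[Capacity region]\label{t_main}
The capacity region is $\mathcal R_A$ in Case A and $\mathcal R_B$ in Case B.
\end{theorem}

\begin{lemma}\label{l_card}
Every vector of right-hand sides in (\ref{e_region}) is attained by an admissible distribution with $|\mathcal U|\le\min(|\mathcal Y|+3,\,|\mathcal X_1||\mathcal X_2|+2)$, and the set of these vectors is compact.
\end{lemma}

{\it Remark:} In \cite[Theorem 1]{PA11} the second inequality has $H(Z_2|U)$ in place of $H(Z_2|Z_1,U)$. The two are equal in Case A, where $Z_1$ and $Z_2$ are independent given $U$, and also whenever $Z_1$ or $Z_2$ is constant. For general Case B the version with $H(Z_2|U)$ is false, as Section \ref{s_ex} shows. The form (\ref{e_region}) is the one given by \cite[Theorem 5]{KOP15} with constant states.

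We will treat the inequalities together. Throughout, $S$ is a nonempty subset of $\{1,2\}$, $S^c$ is its complement, $R_S=\sum_{l\in S}R_l$, $X_S=(X_l)_{l\in S}$, and likewise for $M_S$. Let $Z_{<1}$ be empty and let $Z_{<2}=Z_1$. Define
\begin{equation}\label{e_IS}
I_S=\sum_{l\in S}H(Z_l|Z_{<l},U)+H(Y|X_{S^c},\Z,U)-H(Y|\X),\qquad I_0=H(Y)-H(Y|\X).
\end{equation}
Since $Z_l$ is a function of $X_l$ and $U-\X-Y$ is a Markov chain, the right-hand sides of (\ref{e_region}) are $I_{\{1\}}$, $I_{\{2\}}$, $I_{\{1,2\}}$ and $I_0$. Thus (\ref{e_region}) is equivalent to
\begin{equation}\label{e_short}
R_S\le\min(I_S,I_0)\quad\text{for all }S.
\end{equation}

\section{Converse}\label{s_conv}

{\it Converse proof of Cases A and B:} Take a sequence of codes with $P_e^{(n)}\to0$, and set $U_i=\Z^{i-1}$. The event $\{U_i=\z^{i-1}\}$ occurs if and only if, for every $j<i$, Encoder 1 produces $z_{1,j}$ when fed $z_2^{j-1}$, and Encoder 2 produces $z_{2,j}$ when fed $z_1^{j-1}$ (or $z_1^j$ in Case B). This is a condition on $M_1$ together with a condition on $M_2$, the rectangle property of two-party protocols \cite{KN97}. Hence $M_1$ and $M_2$ are independent given $U_i$.

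Now $X_{1,i}$ is a function of $(M_1,U_i)$, and $X_{2,i}$ is a function of $(M_2,U_i)$ in Case A and of $(M_2,U_i,Z_{1,i})$ in Case B. So $(U_i,\X_i,Y_i)$ is admissible. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Then $U=(Q,U_Q)$, $\X=\X_Q$, $Y=Y_Q$ is admissible too, and we evaluate (\ref{e_IS}) for this distribution.

By Fano's inequality, $H(M_1,M_2|Y^n)\le n\epsilon_n$ with $\epsilon_n\to0$. Because the channel is memoryless, $H(Y^n|M_1,M_2)=\sum_iH(Y_i|\X_i)=nH(Y|\X)$. Therefore
\begin{equation}\label{e_c0}
n(R_1+R_2)\le H(Y^n)-nH(Y|\X)+n\epsilon_n\le nI_0+n\epsilon_n.
\end{equation}
For each $S$,
\begin{align}
nR_S&\le H(M_S|M_{S^c})\nonumber\\
&\stackrel{(a)}{=}H(\Z^n|M_{S^c})+H(M_S|\Z^n,M_{S^c})\nonumber\\
&\stackrel{(b)}{\le}H(\Z^n|M_{S^c})+H(Y^n|\Z^n,M_{S^c})-nH(Y|\X)+n\epsilon_n\nonumber\\
&\stackrel{(c)}{\le}\sum_{i=1}^n\Big[\sum_{l\in S}H(Z_{l,i}|Z_{<l,i},U_i)+H(Y_i|X_{S^c,i},\Z_i,U_i)\Big]-nH(Y|\X)+n\epsilon_n\nonumber\\
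&=nI_S+n\epsilon_n.\label{e_cS}
\end{align}
Step (a) holds because the messages determine $\Z^n$. Step (b) bounds $H(M_S|\Z^n,M_{S^c})$ by $I(M_S;Y^n|\Z^n,M_{S^c})+n\epsilon_n$. Step (c) uses the chain rule and drops conditioning, after noting that for $l\notin S$ both $X_{l,i}$ and $Z_{l,i}$ are functions of $(M_l,U_i,Z_{<l,i})$.

By the compactness in Lemma \ref{l_card}, we may pass to the limit along a subsequence in (\ref{e_c0}) and (\ref{e_cS}), so every achievable pair satisfies (\ref{e_short}) for some admissible distribution. The same compactness shows that $\mathcal R_A$ and $\mathcal R_B$ are closed. \hfill$\blacksquare$

{\it Proof of Lemma \ref{l_card}:} The support lemma \cite[Appendix C]{EK11} states the following. Given $d$ continuous real functions on a compact connected set $\mathcal P$ of distributions on a finite alphabet, any probability measure on $\mathcal P$ can be replaced by one with at most $d$ atoms without changing the $d$ averages.

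Let $\mathcal P$ consist of the input distributions $p(x_1)p(x_2)$ in Case A, or $p(x_1)p(x_2|z_1)$ in Case B. It is a continuous image of a product of simplices, hence compact and connected. Each of the three quantities $I_S$ is the average over $u$ of a continuous function of $P(\x|u)\in\mathcal P$. To preserve $I_0$ as well, it suffices to preserve either $|\mathcal X_1||\mathcal X_2|-1$ values of $P(\x)$, or $H(Y|\X)$ and $|\mathcal Y|-1$ values of $P(y)$. These are also such averages, and the bound on $|\mathcal U|$ follows. For a fixed $\mathcal U$ the admissible distributions form a compact set, on which $I_S$ and $I_0$ are continuous. \hfill$\blacksquare$

\section{Achievability Proof of Theorem \ref{t_main}}\label{s_ach}

Fix an admissible distribution $P$ and a pair satisfying (\ref{e_short}). The capacity region is closed, so we may multiply both rates by a constant slightly below one and assume that
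\begin{equation}\label{e_strict}
R_S<\min(I_S,I_0)\quad\text{whenever }R_S>0.
\end{equation}

{\it Code construction:} View the possible histories $s=\z^{i-1}$, $1\le i\le n$, as the nodes of a tree. Independently at each node $s$, generate a {\it table} as follows. Draw $U(s)\sim P(u)$. Given $U(s)$, draw independently
\begin{itemize}
\item for each $m_1$, a symbol $X_1(s,m_1)\sim P(x_1|U(s))$;
\item for each $m_2$, a function $X_2(s,m_2,\cdot)$ whose value at each $z_1$ is distributed as $P(x_2|U(s),z_1)$.
\end{itemize}
In Case B the values of this function are drawn independently, and in Case A one symbol is drawn and used for every $z_1$. The analysis does not distinguish between the two.

{\it Encoder:} At time $i$ the encoders send
\begin{equation}
X_{1,i}=X_1(\Z^{i-1},m_1),\qquad X_{2,i}=X_2(\Z^{i-1},m_2,Z_{1,i}).
\end{equation}
In Case A the last argument has no effect, so the code satisfies Definition \ref{d_code} in both cases.

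{\it Decoder:} Given the tables, each message pair determines a path in the tree and an input sequence $\x^n$. The decoder outputs a pair that maximizes $\prod_iW(Y_i|\x_i)$.

{\it Error analysis:} Fix the transmitted pair $m=(m_1,m_2)$, and let $V_i=(U(\Z^{i-1}),\X_i,Y_i)$. A value $v^n$ of $V^n$, with $v_i=(u_i,\x_i,y_i)$, specifies the path $s_i=\z^{i-1}$. The event $\{V^n=v^n\}$ says that the channel outputs are $y^n$ and that
\[
U(s_i)=u_i,\qquad X_1(s_i,m_1)=x_{1,i},\qquad X_2(s_i,m_2,z_{1,i})=x_{2,i},\qquad 1\le i\le n.
\]
Each $i$ constrains a different table, and the outputs depend on the tables only through the inputs. Hence $V_1,\dots,V_n$ are i.i.d.\ according to $P$, and, given $V^n=v^n$:
\begin{itemize}
\item[(i)] the tables are still independent, and those off the path keep their original distribution;
\item[(ii)] at node $s_i$, the entries of the messages that were not sent are independent and keep their original distribution given $U(s_i)=u_i$.
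\end{itemize}

Let $w$ be the smallest positive value of $W$. For $v=(u,\x,y)$ with $P(v)>0$, define the positive numbers
\begin{equation}\label{e_ab}
a_S(v)=\frac{P(y|x_{S^c},\z,u)}{W(y|\x)}\prod_{l\in S}P(z_l|z_{<l},u),\qquad b(v)=\frac{P(y)}{W(y|\x)}.
\end{equation}
Comparing with (\ref{e_IS}), for $V\sim P$ we have
\begin{equation}\label{e_means}
\E[\log a_S(V)]=-I_S,\qquad \E[\log b(V)]=-I_0.
\end{equation}
The next lemma says that a competitor pays a factor $a_S$ for each step on the transmitted path and a factor $b$ for each step off it.

\begin{lemma}\label{l_pair}
Let $m'$ differ from $m$ exactly in the coordinates in $S$. Let $\X'_i$ and $\Z'_i$ be the inputs and cribbed signals that $m'$ would produce, and let $L=\prod_{i=1}^nW(Y_i|\X'_i)/W(Y_i|\X_i)$. Then
\begin{equation}
\E[L\,|\,V^n]\le\frac1w\sum_{t=1}^n\ \prod_{i<t}a_S(V_i)\prod_{i>t}b(V_i).
\end{equation}
\end{lemma}

\begin{IEEEproof}
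Condition throughout on $V^n=v^n$. Let $s'_i=(\Z'_1,\dots,\Z'_{i-1})$ be the node used by $m'$ at time $i$, and set
\[
F_i=\mathbf 1\{s'_i=s_i,\ \Z'_i=\z_i\}\frac{W(y_i|\X'_i)}{W(y_i|\x_i)},\qquad
G_i=\mathbf 1\{s'_i\ne s_i\}\frac{W(y_i|\X'_i)}{W(y_i|\x_i)}.
\]
Both paths start at the root, and histories that differ once differ forever. If $t$ is the last time at which $s'_t=s_t$, then the $i$th factor of $L$ equals $F_i$ for $i<t$, equals $G_i$ for $i>t$, and is at most $1/w$ for $i=t$. Hence
\begin{equation}\label{e_split}
L\le\frac1w\sum_{t=1}^n\ \prod_{i<t}F_i\prod_{i>t}G_i.
\end{equation}
Let $\E_i$ denote expectation given, in addition, the tables at all histories shorter than $i-1$. These tables determine $s'_i$ and all $F_j,G_j$ with $j<i$. By (i), they are independent of the tables available at time $i$.

{\it Off the path.} If $s'_i\ne s_i$, then by (i) the table at $s'_i$ has its original distribution, so $\X'_i\sim P(\x)$ and $\E_i[W(y_i|\X'_i)]=P(y_i)$. Otherwise $G_i=0$. Thus $\E_i[G_i]\le b(v_i)$.

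{\it On the path.} Suppose that $s'_i=s_i$, and write $v_i=(u,\x,y)$ and $\z_i=\z$. On the event $\Z'_i=\z$, each encoder $l\notin S$ reads the same entry as it does under $m$, and so sends $x_l$. Each encoder $l\in S$ reads an entry described by (ii). So for every $\x'$ with cribbed pair $\z$ and $x'_{S^c}=x_{S^c}$,
\[
\Pr\{\X'_i=\x'\}=\prod_{l\in S}P(x'_l|z_{<l},u)=P(x'_S|x_{S^c},\z,u)\prod_{l\in S}P(z_l|z_{<l},u).
\]
The second equality follows from (\ref{e_adm}): given $(\z,u)$, the inputs are independent, and $X_l$ has distribution $P(x_l|z_{<l},u)/P(z_l|z_{<l},u)$ on $g_l^{-1}(z_l)$. Multiplying by $W(y|\x')/W(y|\x)$ and summing over these $\x'$ gives $\E_i[F_i]=a_S(v_i)$. If $s'_i\ne s_i$, then $F_i=0$. Thus $\E_i[F_i]\le a_S(v_i)$.

The lemma follows by applying $\E_n,\E_{n-1},\dots,\E_1$, in this order, to each term of (\ref{e_split}).
\end{IEEEproof}

An error requires $L\ge1$ for some $m'\ne m$. The number of pairs that differ from $m$ exactly on $S$ is $\prod_{l\in S}(\lceil2^{nR_l}\rceil-1)$. This is at most $2^{nR_S}$, and it is zero if $R_S=0$. The union bound, Markov's inequality and Lemma \ref{l_pair} give
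\begin{equation}
\Pr\{\text{error}\,|\,V^n\}\le\min\Big\{1,\ \sum_{S:R_S>0}\ \sum_{t=1}^n\frac{2^{R_S}}{w}\prod_{i<t}\big(2^{R_S}a_S(V_i)\big)\prod_{i>t}\big(2^{R_S}b(V_i)\big)\Big\}.
\end{equation}
For $c_j\ge0$ and $0<\rho\le1$ we have $\min\{1,\sum_jc_j\}\le\sum_jc_j^\rho$. Averaging over the i.i.d.\ sequence $V^n$ therefore yields
\begin{equation}\label{e_gal}
\Pr\{\text{error}\}\le\sum_{S:R_S>0}\ \sum_{t=1}^n\frac{2^{R_S}}{w}\,
\Big(\E\big[(2^{R_S}a_S(V))^\rho\big]\Big)^{t-1}\Big(\E\big[(2^{R_S}b(V))^\rho\big]\Big)^{n-t},
\end{equation}
where we also used $2^{R_S}/w\ge1$. The two expectations are finite sums, and both equal 1 at $\rho=0$. By (\ref{e_means}) their derivatives at $\rho=0$ are $(R_S-I_S)\ln2$ and $(R_S-I_0)\ln2$, which are negative by (\ref{e_strict}). So for a small enough $\rho>0$, all the expectations in (\ref{e_gal}) are at most some $\gamma<1$ that does not depend on $n$, and
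\begin{equation}\label{e_final}
\Pr\{\text{error}\}\le\frac{3\cdot2^{R_1+R_2}}{w}\,n\,\gamma^{n-1}\longrightarrow0.
\end{equation}
This holds for every $m$, so for each $n$ some choice of the tables has $P_e^{(n)}$ no larger than this bound. The proof of Theorem \ref{t_main} is complete. \hfill$\blacksquare$

\section{Example: The Conditioning on $Z_1$ in Case B}\label{s_ex}

We show that $H(Z_2|Z_1,U)$ cannot be replaced by $H(Z_2|U)$ in Case B. Let the inputs be binary, let $Z_l=X_l$, and let $Y$ equal $X_1$ or $X_2$ with probability $\frac12$ each, as in the channel of \cite[Example 1]{PA11}.

Take $U$ constant and $X_1=X_2$ uniform, which is admissible in Case B. With $H(Z_2|U)$ in the second inequality, all four right-hand sides of (\ref{e_region}) equal 1. The region printed in \cite{PA11} thus contains $(R_1,R_2)=(0,1)$.

On the other hand, take any admissible distribution and let $q=\Pr\{X_1\ne X_2\}$. The second and fourth inequalities of (\ref{e_region}) give
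\begin{equation}
R_2\le H(X_2|X_1,U)\le H_b(q),\qquad R_2\le H(Y)-H(Y|\X)\le1-q,
\end{equation}
where $H_b$ is the binary entropy function. If $R_2=1$, the first bound forces $q=\frac12$ and the second forces $q=0$. By Section \ref{s_conv}, the pair $(0,1)$ lies outside the capacity region.

\section{Conclusions and Further Research Directions}\label{s_conc}

We have shown that one random tree code with maximum likelihood decoding achieves the capacity region of the MAC with partial cribbing in both cases. The cribbed history plays the same role in the two directions of the proof. In the converse it is the auxiliary random variable, and in the code it is the address from which that variable is read.

Two questions are left open. First, (\ref{e_gal}) gives an error exponent at every block length without dividing time into sub-blocks, but we have not tried to optimize it and do not know the best possible exponent. Second, the proof relies on the cribbing being deterministic, since this is what puts both encoders at the same node. With noisy cribbing they share no history, and it would be interesting to know what can replace it.

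\end{document}
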